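\documentclass[12pt]{article}

\title{Seymour's 6-flow theorem with arbitrary forbidden sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\maketitle

\begin{abstract}
Seymour's 6-flow theorem, as extended by Jaeger, Linial, Payan and Tarsi, allows one value of $\Z_6$ to be forbidden on each edge of a 3-edge-connected graph. We show that only the density $1/6$ matters. If each edge forbids any $j$ elements of $\Z_k$ and $k \ge 6j$, then every zero-sum boundary is still attained, by at least $(k-6j)^{|E|-|V|+1}$ functions. This follows from a sharp inequality for flows in compact connected abelian groups. For such groups we determine, for every graph, exactly how large arbitrary forbidden sets may be. The case of three parallel edges is Kneser's sumset inequality.
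\end{abstract}

All graphs are finite and may have loops and multiple edges. Consider a connected digraph $G=(V,E)$, an abelian group $\Gamma$, and a function $\phi:E\to\Gamma$. Its \emph{boundary} is
\[
 \partial\phi(v)=\sum_{e\in\delta^+(v)}\phi(e)-\sum_{e\in\delta^-(v)}\phi(e) \qquad (v \in V),
\]
where $\delta^+(v)$ and $\delta^-(v)$ consist of the edges leaving and entering $v$. A \emph{flow} is a function with boundary $0$. The functions $b:V\to\Gamma$ that occur as boundaries are exactly the \emph{zero-sum} ones, that is, those with $\sum_{v}b(v)=0$. Given a set $F_e\subseteq\Gamma$ for each edge $e$, we say that $\phi$ \emph{avoids} $F$ if $\phi(e)\notin F_e$ for all $e$. We write $\Z_k=\Z/k\Z$ and $r(G)=|E|-|V|+1$. Our starting point is the following theorem.

\begin{theorem}[Seymour \cite{PS}; Jaeger, Linial, Payan and Tarsi \cite{JLPT}]
\label{classical}
Let $G$ be a 3-edge-connected digraph, let $b:V\to\Z_6$ be zero-sum, and let each $F_e$ be a one-element subset of $\Z_6$. Then some function with boundary $b$ avoids $F$.
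\end{theorem}

Taking $b=0$ and $F_e=\{0\}$, and contracting edges that lie in 2-edge-cuts, gives the 6-flow theorem. We prove that any sixth of any cyclic group may be forbidden, with no relation between the sets on different edges. This is the case $\lambda=3$, $c=6$ of the next result.

\begin{theorem}
\label{cyclic}
Let $G$ be a $\lambda$-edge-connected digraph with $\lambda\ge3$, and put $c=2\lambda/(\lambda-2)$. Let $j,k$ be positive integers with $k\ge cj$, let $b:V\to\Z_k$ be zero-sum, and let each $F_e\subseteq\Z_k$ have at most $j$ elements. Then some function with boundary $b$ avoids $F$, and the number of such functions is at least $(k-cj)^{r(G)}$.
\end{theorem}

Theorem \ref{cyclic} is a consequence of an inequality for continuous groups. From now on $\Gamma$ is a compact connected abelian group, such as $\T=\R/\Z$, and $\mu$ denotes the Haar probability measure on $\Gamma$ or on a power of $\Gamma$. The $\Gamma$-valued functions with a given zero-sum boundary form a coset of the compact group of flows, so we may choose one of them uniformly at random. A \emph{cotree} is the complement of the edge set of a spanning tree.

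\begin{theorem}
\label{main}
Let $G$ be a connected digraph and let $y\in\R^E$ be a convex combination of incidence vectors of cotrees. Let $b:V\to\Gamma$ be zero-sum, and let $F_e\subseteq\Gamma$ be Borel sets with $\mu(F_e)<y_e$ for all $e$. Then a uniformly random function with boundary $b$ avoids $F$ with probability at least
\begin{equation}
\label{bound}
 \prod_{e\in E}\left(1-\frac{\mu(F_e)}{y_e}\right)^{y_e}.
\end{equation}
\end{theorem}

The bound is attained when every edge is a loop. It is also attained when $G$ is a directed cycle, $b=0$, and the sets $F_e$ are disjoint with $\mu(F_e)$ proportional to $y_e$. More importantly, the range in which it is positive is the right one for every graph. For a partition $\cP$ of $V$, let $E(\cP)$ be the set of edges with ends in different parts.

\begin{theorem}
\label{exact}
Let $G$ be a connected digraph, let $q\in[0,1]^E$, and assume that $\Gamma$ is nontrivial. The following are equivalent.
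\begin{itemize}
\item[(i)] For every zero-sum $b:V\to\Gamma$ and all open sets $F_e\subsetneq\Gamma$ with $\mu(F_e)\le q_e$, some function with boundary $b$ avoids $F$.
\item[(ii)] $\sum_{e\in E(\cP)}(1-q_e)\ge|\cP|-1$ for every partition $\cP$ of $V$.
\end{itemize}
\end{theorem}

For two vertices joined by three edges, this says that nonempty closed sets $A,B,C$ with $\mu(A)+\mu(B)+\mu(C)\ge1$ satisfy $A+B+C=\Gamma$. That is a form of Kneser's inequality $\mu(A+B)\ge\min\{1,\mu(A)+\mu(B)\}$ \cite{MK}. For flows we obtain the following statement, in which the arc $[1/6,5/6]$ of $\T$ corresponds to the 6-flow theorem.

\begin{corollary}
\label{bridgeless}
If $A\subseteq\Gamma$ is closed, $A=-A$, and $\mu(A)\ge2/3$, then every 2-edge-connected digraph has a flow with all values in $A$.
\end{corollary}

The closest earlier work is the recent paper of Jafari \cite{AJ}. It shows that fractional packings of spanning trees govern the existence of functions with a prescribed boundary whose values lie in \emph{intervals} of $\Z_k$ of a common length. Its main tool is an approximation lemma of Alon, Buci\'c and Davies (see \cite[Section 2]{AJ}), which gives the implication from (ii) to (i) for arcs of $\T$ of a common length. The new content of Theorem \ref{exact} is that no other sets are worse than intervals, and Theorem \ref{main} makes this quantitative.

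For $j=1$ the existence statement of Theorem \ref{cyclic} is known \cite{AJ}; the cases $\lambda=3,4$ go back to \cite{JLPT}, and the case $\lambda=6$, $k=3$ to Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}. For $j=1$ and $\lambda=3$, DeVos, Langhede, Mohar and \v{S}\'amal \cite{DLMS} found at least $\frac12(\frac{k-6}{2})^{r(G)-1}$ flows when $k$ is odd and $\frac12(\frac{k-4}{2})^{r(G)-1}$ when $k$ is even, in any abelian group of order $k \ge 6$. Langhede and Thomassen \cite{LT} allowed $j$ arbitrary forbidden values per edge of a 3-edge-connected graph, in groups that are large enough in terms of $j$. We know of no earlier bound that is linear in $j$ and valid for all cyclic groups. In a different direction, DeVos, McDonald and Nurse \cite{DMN} prescribe only the support of the boundary, under weaker connectivity assumptions than ours.

We do not improve the constant in the 6-flow theorem. For $\lambda=3$, replacing $c=6$ by $5$ in Theorem \ref{cyclic} would prove Tutte's 5-flow conjecture \cite{WT}. Replacing it by $4$ is impossible for every $j$, as one sees by forbidding the multiples of $4$ in $\Z_{4j}$ on the Petersen graph. In connected groups there is no such gap: for a loopless cubic graph on $n$ vertices and constant $q$, condition (ii) forces $q\le\frac13+\frac{2}{3n}$.

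We need the fractional form of the tree packing theorem of Tutte and Nash-Williams (see \cite[Chapters 50 and 51]{AS}). It states that a nonnegative vector $a\in\R^E$ is at least some convex combination of incidence vectors of spanning trees if and only if $\sum_{e\in E(\cP)}a_e\ge|\cP|-1$ for every partition $\cP$ of $V$. Thus (ii) holds exactly when $q\le y$ for some convex combination $y$ of cotrees. If $G$ is $\lambda$-edge-connected and $|\cP|\ge2$, then $|E(\cP)|\ge\lambda|\cP|/2$. Hence
\begin{equation}
\label{connectivity}
 \text{(ii) holds with } q_e=1-2/\lambda \text{ whenever $G$ is $\lambda$-edge-connected and $\lambda \ge 2$.}
\end{equation}

The heart of the paper is a statement about integer vectors. Let $E$ be a finite set, let $r\ge1$, and let $v_e\in\Z^r$ for $e\in E$. Call $B\subseteq E$ a \emph{basis} if $(v_e)_{e\in B}$ is a basis of $\R^r$, and let $1_B$ be its incidence vector. For $\theta\in\Gamma^r$ the expression $v_e\cdot\theta$ is an element of $\Gamma$. For symmetric matrices, $M\preceq N$ means that $N-M$ is positive semidefinite.

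\begin{lemma}
\label{key}
Let $y\in\R^E$ be a convex combination of incidence vectors of bases. For each $e\in E$ let $h_e:\Gamma\to[0,\infty)$ be continuous with $\int h_e\,d\mu<y_e$, and put $s_e=1-\frac1{y_e}\int h_e\,d\mu$. Then the set
\[
 X=\{\theta\in\Gamma^r : h_e(v_e\cdot\theta)\le1 \text{ for all } e\in E\}
\]
satisfies $\mu(X)\ge\prod_{e\in E}s_e^{\,y_e}$.
\end{lemma}

The proof uses two known devices. The weights $\rho_e$ below are the usual normalization in the theory of Brascamp--Lieb inequalities, as in Barthe \cite{FB}. Bounding the Jacobian of a gradient map on the set where the Hessian is semidefinite is the Alexandrov--Bakelman--Pucci method (see \cite{XC}). We apply them to a nonconvex potential whose second derivatives record the functions $h_e$.

\begin{proof}[Proof of Lemma \ref{key}]
We begin with $\Gamma=\T$, and regard each $h_e$ as a function on $\R$ of period 1. The hypothesis survives a small change of $y$, and the claimed bound is continuous in $y$. So we may assume that $y$ is a convex combination in which every basis has a positive coefficient.

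First we choose weights. For a basis $B$, let $D_B>0$ be the square of the determinant of $(v_e)_{e\in B}$. For $t\in\R^E$ define
\[
 Z(t)=\sum_B D_B\exp\big((1_B-y)\cdot t\big).
\]
This depends only on the projection of $t$ to the span $L$ of the vectors $1_B-y$. If $t\in L$ is nonzero, then the numbers $(1_B-y)\cdot t$ are not all zero, and a combination of them with positive coefficients vanishes. So one of them is positive. By compactness of the unit sphere of $L$, it follows that $Z(t)\to\infty$ as $|t|\to\infty$ in $L$. Hence $Z$ attains its minimum at some $t$. Put
\[
 \rho_e=\exp(t_e),\qquad Q=\sum_{e\in E}\rho_e\,v_ev_e\tr,\qquad p_B=\frac{D_B\prod_{e\in B}\rho_e}{\det Q}.
\]
The matrix $Q$ is positive definite. By the Cauchy--Binet formula, $\sum_Bp_B=1$ and $\log Z(t)=\log\det Q-y\cdot t$, the latter being an identity in $t$. The partial derivatives of $\log Z$ vanish at the minimum. Computing them from each of our two expressions for $Z$ gives
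\begin{equation}
\label{weights}
 y_e=\sum_{B\ni e}p_B=\rho_e\,v_e\tr Q^{-1}v_e \qquad (e\in E).
\end{equation}

Next we construct the potential. The continuous periodic function $\rho_e(1-h_e/y_e-s_e)$ has mean zero, so it is the second derivative of a $C^2$ function $g_e:\R\to\R$ of period 1. Since every $s_e$ is positive, the matrix $S=\sum_e\rho_es_e\,v_ev_e\tr$ is positive definite. For $\theta\in\R^r$ let
\[
 W(\theta)=\tfrac12\,\theta\tr S\theta+\sum_{e\in E}g_e(v_e\cdot\theta).
\]
The Hessian of $W$ is
\begin{equation}
\label{hessian}
 H(\theta)=Q-\sum_{e\in E}\frac{\rho_e}{y_e}\,h_e(v_e\cdot\theta)\,v_ev_e\tr .
\end{equation}
It is $\Z^r$-periodic and satisfies $H(\theta)\preceq Q$. Let $K$ be the compact set of all $\theta\in\T^r$ with $0\preceq H(\theta)$.

We claim that $K\subseteq X$. Let $\theta\in K$ and $e\in E$, and put $z=Q^{-1}v_e$. By \eqref{weights} we have $z\tr Qz=v_e\cdot z=y_e/\rho_e$. Keeping only the term of $e$ in the sum in \eqref{hessian}, we get
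\[
 0\le z\tr H(\theta)z\le\frac{y_e}{\rho_e}-\frac{\rho_e}{y_e}\,h_e(v_e\cdot\theta)\left(\frac{y_e}{\rho_e}\right)^2=\frac{y_e}{\rho_e}\big(1-h_e(v_e\cdot\theta)\big).
\]
So $h_e(v_e\cdot\theta)\le1$, which proves the claim.

To bound $\mu(K)$ from below, consider
\[
 \Phi(\theta)=S^{-1}\nabla W(\theta)=\theta+S^{-1}\sum_{e\in E}g_e'(v_e\cdot\theta)\,v_e .
\]
This map commutes with translation by $\Z^r$, so it induces a $C^1$ map $\T^r\to\T^r$ with derivative $S^{-1}H(\theta)$. For any $u\in\R^r$, the function $W(\theta)-u\tr S\theta$ tends to infinity with $|\theta|$, because the $g_e$ are bounded. At a point $\theta$ where it is smallest we have $\Phi(\theta)=u$ and $0\preceq H(\theta)$. Therefore $\Phi(K)=\T^r$. On $K$ we have $0\preceq H\preceq Q$, and hence $0\le\det H\le\det Q$. The area formula now gives
\[
 1=\mu(\Phi(K))\le\int_K\frac{\det H(\theta)}{\det S}\,d\mu(\theta)\le\mu(K)\,\frac{\det Q}{\det S}.
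\]
By the Cauchy--Binet formula, the weighted inequality of arithmetic and geometric means, and \eqref{weights},
\[
 \mu(X)\ge\mu(K)\ge\frac{\det S}{\det Q}=\sum_Bp_B\prod_{e\in B}s_e\ge\prod_B\Big(\prod_{e\in B}s_e\Big)^{p_B}=\prod_{e\in E}s_e^{\,y_e}.
\]
This settles the case $\Gamma=\T$.

Now let $\Gamma=\T^d$. If $d=0$, then each $h_e$ is a constant less than 1 and $X$ is the whole space, so assume $d\ge1$. For a positive integer $N$, let $\gamma_N:\T\to\T^d$ be the homomorphism $x\mapsto(x,Nx,\ldots,N^{d-1}x)$. Let $\nu_N$ be the image of Haar measure on $\T^r$ under the map that applies $\gamma_N$ in each coordinate. A nontrivial character of $\Gamma^r$ is given by vectors $m_0,\ldots,m_{d-1}\in\Z^r$, not all zero. It pulls back to the character $\sum_iN^im_i$ of $\T^r$, which is nontrivial for large $N$. Thus $\nu_N$ converges weakly to $\mu$, and in the same way $\int h_e\circ\gamma_N\to\int h_e\,d\mu$. Applying the case already proved to the functions $h_e\circ\gamma_N$ gives $\liminf_N\nu_N(X)\ge\prod_es_e^{\,y_e}$. Since $X$ is closed, $\mu(X)\ge\limsup_N\nu_N(X)$, as required.

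Finally let $\Gamma$ be arbitrary and let $\varepsilon>0$ be small. By the Stone--Weierstrass theorem there are real-valued linear combinations $\tilde h_e$ of characters with $h_e\le\tilde h_e\le h_e+\varepsilon$. As $\Gamma$ is connected, its dual group is torsion-free, so the finitely many characters involved generate a free abelian group. Hence all the $\tilde h_e$ factor through one continuous surjective homomorphism $\Gamma\to\T^d$, and such a map preserves Haar measure. The lemma therefore holds for the functions $\tilde h_e$. The set that they define is contained in $X$, so letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{lemma}
\label{sets}
Let $y\in\R^E$ be a convex combination of incidence vectors of bases, and let $F_e\subseteq\Gamma$ be Borel sets with $\mu(F_e)<y_e$. Then the set of $\theta\in\Gamma^r$ with $v_e\cdot\theta\notin F_e$ for all $e$ has measure at least \eqref{bound}.
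\end{lemma}

\begin{proof}
Suppose first that every $F_e$ is compact. By regularity of $\mu$ and Urysohn's lemma, there are continuous functions $h_e\ge0$ that exceed 1 on $F_e$ and have integral arbitrarily close to $\mu(F_e)$. The result then follows from Lemma \ref{key}.

In general, choose compact sets $F_e'\subseteq F_e$ with $\mu(F_e\setminus F_e')<\varepsilon$. Each $v_e$ is nonzero because $y_e>0$, and $\Gamma$ is divisible because it is compact and connected. So the homomorphism $\theta\mapsto v_e\cdot\theta$ is onto and preserves Haar measure. Replacing the $F_e$ by the $F_e'$ therefore increases the measure in question by at most $\varepsilon|E|$, and it does not decrease \eqref{bound}. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=r(G)$. If $r=0$, then $y=0$ and the hypothesis forces $E=\emptyset$, so assume $r\ge1$. Fix a spanning tree and let $\chi_1,\ldots,\chi_r$ be the $\{0,\pm1\}$-valued flows around its fundamental cycles. Put $v_e=(\chi_1(e),\ldots,\chi_r(e))$. A set $B \subseteq E$ is a basis for these vectors exactly when each real function on $B$ extends to a unique real flow, that is, when $B$ is a cotree. Fix one function $\phi_0$ with boundary $b$. The functions with boundary $b$ are then
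\begin{equation}
\label{param}
 \phi(e)=\phi_0(e)+v_e\cdot\theta \qquad (\theta\in\Gamma^r),
\end{equation}
and each arises from exactly one $\theta$. Apply Lemma \ref{sets} to the sets $F_e-\phi_0(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Assume (ii), and choose a convex combination $y$ of cotrees with $q\le y$. Let $b$ and $F$ be as in (i), and suppose that no function with boundary $b$ avoids $F$. If $y_e=0$, then $F_e$ is an open set of measure zero and so is empty. In particular $r(G)\ge1$. The functions with boundary $b$ form a compact space, covered by the open sets $\{\phi:\phi(e)\in F_e\}$. Every point of $F_e$ has a compact neighbourhood inside $F_e$, so there are compact sets $F_e'\subseteq F_e$ such that no function with boundary $b$ avoids $F'$.

If $F_e$ is nonempty, then it is not closed, since $\Gamma$ is connected and $F_e\ne\Gamma$. In that case $F_e\setminus F_e'$ is a nonempty open set, and $\mu(F_e')<\mu(F_e)\le y_e$. Thus $\mu(F_e')<y_e$ whenever $y_e>0$. The edges with $y_e=0$ impose no condition and lie in none of the cotrees that make up $y$. So we may use \eqref{param} and apply Lemma \ref{sets} to the vectors $v_e$ with $y_e>0$. This yields a function with boundary $b$ that avoids $F'$, a contradiction.

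For the converse we adapt a counting argument from \cite{AJ}. Put $a_e=1-q_e$, and suppose that $\cP=\{V_1,\ldots,V_t\}$ satisfies $\sigma:=\sum_{e\in E(\cP)}a_e<t-1$. Choose a nontrivial character $\xi:\Gamma\to\T$. It is onto, since $\Gamma$ is connected, and so it preserves Haar measure. For $e\in E(\cP)$ let $F_e$ be the complement of the preimage under $\xi$ of the closed arc $[0,a_e]$, and for all other edges let $F_e=\emptyset$. These sets satisfy the assumptions of (i). Let $\alpha_i$ be the sum of $a_e$ over the edges of $E(\cP)$ entering $V_i$. The numbers $(\sigma+1)/t-\alpha_i$ have sum 1, so there is a zero-sum $b:V\to\Gamma$ with
\[
 \xi\Big(\sum_{v\in V_i}b(v)\Big)\equiv\frac{\sigma+1}{t}-\alpha_i \pmod 1 \qquad (1\le i\le t).
\]
Suppose that $\phi$ has boundary $b$ and avoids $F$. For $e\in E(\cP)$, represent $\xi(\phi(e))$ by a real number $z_e\in[0,a_e]$, and put
\[
 w_i=\sum_{e\text{ leaves }V_i}z_e+\sum_{e\text{ enters }V_i}(a_e-z_e).
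\]
Then $w_i\ge0$ and $w_i\equiv(\sigma+1)/t \pmod 1$. Since $0<(\sigma+1)/t<1$, it follows that $w_i\ge(\sigma+1)/t$ for every $i$. This contradicts $\sum_iw_i=\sigma$, so (i) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bridgeless}]
We may assume that $\Gamma$ is nontrivial, and we use induction on $|E|$. If $\{e,e'\}$ is an edge-cut, then a flow of $G/e$ with values in $A$ extends to a flow of $G$ whose value on $e$ is plus or minus its value on $e'$. Otherwise $G$ is 3-edge-connected, and we apply \eqref{connectivity} and Theorem \ref{exact} with $b=0$ and $F_e=\Gamma\setminus A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
View $\Z_k$ as a subgroup of the circle $\Gamma=\R/k\Z$, and let $\widehat F_e$ be the open set of points at distance less than 1 from $F_e$. Then
\[
 \mu(\widehat F_e)\le 2j/k\le 2/c=1-2/\lambda .
\]
Let $\Omega$ be the space of $\Gamma$-valued functions with boundary $b$. By \eqref{connectivity} and Theorem \ref{exact}, some member of $\Omega$ avoids $\widehat F$.

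Every $\phi\in\Omega$ has a \emph{rounding}, by which we mean a $\Z_k$-valued function with boundary $b$ that is at distance less than 1 from $\phi$ on every edge. This is the standard argument for integral flows. Lift $\phi$ to a real function, whose boundary is then integral. If some edges have non-integral values, then they contain a cycle, since no vertex meets exactly one end of such an edge. Push flow around this cycle until the first of its values becomes an integer, and repeat. The boundary never changes, and each value ends at the floor or the ceiling of its initial value. If $\phi$ avoids $\widehat F$, then any rounding of $\phi$ avoids $F$. This proves existence.

For the count we may assume $k>cj$. Write $r=r(G)$. By \eqref{connectivity} there is a convex combination $y$ of cotrees with $y_e\ge2/c$ for all $e$, and of course $\sum_ey_e=r$. So by Theorem \ref{main}, a random member of $\Omega$ avoids $\widehat F$ with probability at least $(1-cj/k)^r$. There are $k^r$ flows $\psi$ with values in $\Z_k$, and translation by any of them preserves the uniform distribution on $\Omega$. By averaging, there is a $\phi\in\Omega$ such that $\phi+\psi$ avoids $\widehat F$ for at least $k^r(1-cj/k)^r=(k-cj)^r$ choices of $\psi$. Fix a rounding $\phi'$ of $\phi$. For each of these choices $\phi'+\psi$ is a rounding of $\phi+\psi$, so it has boundary $b$ and avoids $F$. These functions are distinct, and the theorem follows.
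\end{proof}

The last proof also applies to a product of $d$ cyclic groups. One embeds it in a $d$-dimensional torus and rounds each coordinate separately, and $cj$ becomes $2^{d-1}cj$. We do not know whether this loss is necessary, that is, whether Theorem \ref{cyclic} holds as stated for every finite abelian group of order $k$.

\end{document}
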